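\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}

\title{Character spaces of projective and semiprojective $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the abelianizations of projective $C^*$-algebras: a compact metrizable space is the character space of a unital projective $C^*$-algebra if and only if it is an absolute retract. For semiprojective algebras we solve the same problem up to a torus factor. Namely, $X$ is an absolute neighborhood retract if and only if the product of $X$ with some torus is the character space of a semiprojective $C^*$-algebra. The torus can be replaced by a product of spheres of any odd dimension, so that every finitely presented group is the fundamental group of such a character space. The proofs use a noncommutative form of Hanner's criterion for absolute neighborhood retracts and an explicit semiprojective algebra attached to a finite flag complex.
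\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
In the shape theory of Effros--Kaminker \cite{EK} and Blackadar \cite{B1}, projective and semiprojective $C^*$-algebras take the place of absolute retracts (ARs) and absolute neighborhood retracts (ANRs). A separable unital $C^*$-algebra $A$ is \emph{projective} if every unital homomorphism $A\to D/J$ lifts to $D$. It is \emph{semiprojective} if, whenever $J$ is the closure of the union of ideals $J_1\subset J_2\subset\ldots$, every unital homomorphism $A\to D/J$ lifts to some $D/J_n$.

The characters of $A$ form a compact metrizable space $\Ch(A)$, and $C(\Ch(A))$ is the abelianization of $A$. Let us call $A$ a \emph{thickening} of $X$ if $\Ch(A)$ is homeomorphic to $X$. By testing the lifting property on commutative algebras one sees that $\Ch(A)$ is an AR if $A$ is projective, and an ANR if $A$ is semiprojective (see \cite{B1}). This leaves the converse problem: which ARs have a projective thickening, and which ANRs have a semiprojective one? The parallel problem in algebraic geometry was solved by Kapranov \cite[Thm.\ 1.6.1]{Ka}, who showed that every smooth affine variety has a thickening with the appropriate lifting property. His algebras are complete for the commutator filtration, and this device is not available for $C^*$-algebras.

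The obvious candidate $C(X)$ rarely works. Chigogidze and Dranishnikov \cite{CD} proved that $C(X)$ is projective exactly when $X$ is an AR of dimension at most one. S{\o}rensen and Thiel \cite{ST} proved that it is semiprojective exactly when $X$ is an ANR of dimension at most one, and Enders \cite{En} extended this analysis to subhomogeneous algebras. In higher dimensions the known thickenings come from special relations. Free products give products of spaces, unitary matrices give the groups $U(n)$, and the softened homogeneous relations of Loring and Shulman \cite{LS} give certain contractible semialgebraic sets. As far as we know, no construction was available even for a general contractible polyhedron, and it was not known whether every finite complex is homotopy dominated by the character space of a semiprojective algebra.

The last question is a test for Blackadar's problem of whether every separable $C^*$-algebra is an inductive limit of semiprojective ones (see \cite[4.4]{B1}, \cite[Problem LXXXVIII]{STW}). Indeed, if $X$ is a finite complex and $C(X)=\varinjlim A_n$, then $X=\varprojlim\Ch(A_n)$, so $X$ is homotopy dominated by some $\Ch(A_n)$.

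\subsection{Summary of main results I: projective algebras}
Let $\FF$ be the universal unital $C^*$-algebra generated by a sequence of positive contractions. It is a projective thickening of the Hilbert cube $Q=[0,1]^{\mathbb N}$. Our first theorem solves the problem completely in the projective case.

\begin{thm}\label{AR-thm}
For a compact metrizable space $X$ the following are equivalent:
\begin{itemize}
\item[(1)] $X$ is an absolute retract;
\item[(2)] $X$ is the character space of a projective $C^*$-algebra;
\item[(3)] $X$ is the character space of a projective subalgebra of $\FF$ which contains the commutator ideal of $\FF$.
\end{itemize}
\end{thm}

Thus there is no restriction on the dimension or on the local structure of $X$, and one commutator ideal serves for all $X$. The algebras in (3) come with no useful presentation, so we need a way to prove projectivity without lifting relations. It is provided by the following counterpart of Hanner's theorem \cite{Ha} that a space which is $\eps$-dominated by ANRs for all $\eps$ is an ANR. The notion of a (semi)projective homomorphism is recalled in Definition \ref{sp-defi}.

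\begin{thm}\label{criterion-thm}
Let $B$ be a separable $C^*$-algebra. Assume that for every finite set $F\subset B$ and every $\eps>0$ there is a homotopy $(\eta_t)$ of endomorphisms of $B$ such that $\eta_0$ is a semiprojective homomorphism, $\eta_1=\id$, and
\[
\|\eta_t(b)-b\|\le\eps\qquad\text{for } b\in F,\ 0\le t\le 1 .
\]
Then $B$ is semiprojective. If $\eta_0$ can always be chosen projective, then $B$ is projective.
\end{thm}

\subsection{Summary of main results II: semiprojective algebras}
For spaces that are not contractible we first have to produce an algebra with the right homotopy type. Recall that a simplicial complex is a \emph{flag complex} if every set of pairwise adjacent vertices spans a simplex. Barycentric subdivisions have this property.

\begin{defi}\label{flag-defi}
Let $\Si$ be a nonempty finite flag complex with an ordered vertex set $V$, and let $M$ be the set of pairs $(s,t)$ of non-adjacent vertices with $s<t$. For $k\ge1$ the \emph{twisted flag algebra} $A_{\Si,k}$ is the universal unital $C^*$-algebra generated by elements $h_s$ ($s\in V$) and $w_{\ga,i}$ ($\ga\in M$, $1\le i\le k$) subject to
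\begin{equation}\label{free-rel}
h_s\ge0,\qquad \sum_{s\in V}h_s=1,\qquad \sum_{i=1}^k w_{\ga,i}^*w_{\ga,i}=1,
\end{equation}
\begin{equation}\label{orth-rel}
h_s\,w_{\ga,i}\,h_t=0\qquad\text{for }\ga=(s,t)\in M,\ 1\le i\le k.
\end{equation}
\end{defi}

If $k=1$ and all $w_{\ga,1}$ are set equal to $1$, this becomes the noncommutative flag complex of Cuntz \cite{Cu}. The purpose of the additional generators is to make the relations \eqref{orth-rel} independent of each other.

\begin{thm}\label{flag-thm}
The algebra $A_{\Si,k}$ is semiprojective, and its character space is $|\Si|\times(S^{2k-1})^{m}$, where $m=|M|$.
\end{thm}

\begin{thm}\label{ANR-thm}
Fix $k\ge1$. For a nonempty compact metrizable space $X$ the following are equivalent:
\begin{itemize}
\item[(1)] $X$ is an absolute neighborhood retract;
\item[(2)] for some $m\ge0$ the space $X\times(S^{2k-1})^m$ is the character space of a semiprojective $C^*$-algebra;
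\item[(3)] $X$ is a retract of the character space of a semiprojective $C^*$-algebra.
\end{itemize}
\end{thm}

For $k=1$ the extra factor is a torus. For large $k$ it does not affect the low homotopy groups, so every finitely presented group is the fundamental group of the character space of a semiprojective algebra (see Corollary \ref{pi-cor}). Theorem \ref{ANR-thm} answers the test question above, but it is less complete than Theorem \ref{AR-thm}: we do not know whether one can always take $m=0$. We also do not solve Blackadar's problem itself.

In Section \ref{criterion-sec} we prove a homotopy lifting lemma with a norm estimate and deduce Theorem \ref{criterion-thm}. In Section \ref{proj-sec} we show that a Hilbert cube factor can be cancelled from a character space. Together with the theorems of Edwards and Chapman on Hilbert cube manifolds this gives Theorem \ref{AR-thm}. In Section \ref{semiproj-sec} we construct a recursive correction procedure for the relations of Definition \ref{flag-defi} and prove Theorems \ref{flag-thm} and \ref{ANR-thm}.

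\medskip
\noindent
{\it Conventions.} Unless stated otherwise, $C^*$-algebras, subalgebras and free products are unital, and homomorphisms are unital $*$-homomorphisms. Free products are full. Ideals are closed and two-sided. A homotopy is a point-norm continuous family of homomorphisms indexed by $[0,1]$. We write $I_A$ for the commutator ideal of $A$, so that $A/I_A=C(\Ch(A))$.

\section{Semiprojectivity from small homotopies}\label{criterion-sec}

\subsection{Semiprojective homomorphisms and character spaces}
The material of this subsection is standard and goes back to \cite{B1}.

\begin{defi}\label{sp-defi}
A homomorphism $\ka:A\to B$ of separable $C^*$-algebras is \emph{semiprojective} if for every $C^*$-algebra $D$, every increasing sequence of ideals $J_n\subset D$, and every homomorphism $\phi:B\to D/J$, where $J=\overline{\bigcup_n J_n}$, the composition $\phi\ka$ lifts to a homomorphism $A\to D/J_n$ for some $n$. It is \emph{projective} if for every ideal $J\subset D$ and every $\phi:B\to D/J$ the composition $\phi\ka$ lifts to $D$.
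\end{defi}

An algebra is (semi)projective if and only if its identity map is. A homomorphism that factors through a (semi)projective algebra is (semi)projective. The free product of two (semi)projective algebras is (semi)projective, since the two factors can be lifted separately, and
\[
\Ch(A*B)=\Ch(A)\times\Ch(B).
\]
The algebra $\FF$ is projective because positive contractions lift to positive contractions.

\begin{lem}\label{necessity-lem}
If $A$ is projective (resp., semiprojective), then $\Ch(A)$ is an AR (resp., an ANR).
\end{lem}

\begin{proof}
Embed $X=\Ch(A)$ in $Q$, and choose a decreasing sequence of closed neighborhoods $U_n$ with intersection $X$. If $A$ is semiprojective, then $A\to C(X)$ lifts to some $C(U_n)$. The lift factors through the abelianization $C(X)$, so it defines a retraction $U_n\to X$. If $A$ is projective, we get in the same way a retraction $Q\to X$.
\end{proof}

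\subsection{Lifting homotopies with control}
Blackadar \cite{B2} proved that homotopies of homomorphisms from a semiprojective algebra can be lifted along surjections. Carri\'on and Schafhauser \cite{CS} treated semiprojective homomorphisms. We need to know in addition that an element which moves little downstairs moves little upstairs, however far the other elements move. The proof combines the mapping cylinder with a quasicentral approximate unit, as in the work of Thiel \cite{Th} and Shulman \cite{Sh} (see also \cite{CH}, \cite{LS}).

\begin{lem}\label{lifting-lem}
Let $\ka:A\to B$ be a semiprojective homomorphism and $\pi:D\to D'$ a surjective homomorphism. Let $\phi:B\to D$ be a homomorphism, and let $\psi_t:B\to D'$ be a homotopy with $\psi_0=\pi\phi$. Then for every finite set $F\subset A$ and every $\eps>0$ there is a homotopy $\phi_t:A\to D$ such that $\phi_0=\phi\ka$, $\pi\phi_t=\psi_t\ka$, and
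\begin{equation}\label{control-eq}
\|\phi_t(a)-\phi_0(a)\|\le\sup_{0\le u\le1}\|\psi_u\ka(a)-\psi_0\ka(a)\|+\eps
\end{equation}
for all $a\in F$ and all $t$.
\end{lem}

\begin{proof}
Replace $D'$ by the subalgebra generated by all $\psi_t(B)$, and replace $D$ by a separable subalgebra that contains $\phi(B)$ and maps onto it. Thus we can assume that $D$ is separable. Put $J=\ker\pi$. By \cite[Thm.\ 3.12.14]{Pe} there are positive contractions $e_n\in J$ such that $(1-e_n)j\to0$ for $j\in J$ and $[e_n,d]\to0$ for $d\in D$.

Set $P=C([0,1],D)$ and view $D$ as the subalgebra of constant functions. Consider the mapping cylinder
\[
Z=\{(d,g)\in D\oplus C([0,1],D')\ |\ \pi(d)=g(0)\}
\]
and the homomorphism $R:P\to Z$ given by $R(G)=(G(0),\pi\circ G)$. It is surjective, since we can lift $g$ to some $G\in P$ and then add the constant $d-G(0)\in J$. Its kernel is $K=C_0((0,1],J)$.

Let $E$ be the $C^*$-algebra of bounded sequences $(G_n)$ in $P$ for which $R(G_n)$ does not depend on $n$. Let $K_N\subset E$ be the ideal of sequences in $K$ that vanish for $n>N$. The closure $K_\infty$ of $\bigcup_N K_N$ consists of the sequences in $K$ that tend to zero. Taking the common value of $R(G_n)$ defines a homomorphism $\rho:E/K_\infty\to Z$.

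We claim that $\rho$ has a multiplicative section. Constant sequences give a homomorphism $D\to E/K_\infty$. The functions $t\mapsto t(1-e_n)$ form an element of $E$, and its class $\tau\in E/K_\infty$ is a positive contraction. It commutes with $D$, because the functions $t\mapsto t[e_n,d]$ lie in $K$ and tend to zero. Hence there is a homomorphism
\[
\Theta_0:P=C([0,1])\otimes D\to E/K_\infty,\qquad t\otimes1\mapsto\tau,\quad 1\otimes d\mapsto d .
\]
On these generators we see that $\rho\Theta_0=R$. For $j\in J$ the functions $t\mapsto t(1-e_n)j$ lie in $K$ and tend to zero, so $\Theta_0(t\otimes j)=0$. The elements $t\otimes j$ generate the ideal $K$. Therefore $\Theta_0=\Theta R$ for a homomorphism $\Theta:Z\to E/K_\infty$, and
\[
\rho\Theta=\id,\qquad \Theta R(d)=d\quad\text{for } d\in D .
\]

The pair $(\phi,\psi)$ defines a homomorphism $\Phi:B\to Z$. Since $\ka$ is semiprojective, $\Theta\Phi\ka$ lifts to a homomorphism $A\to E/K_N$ for some $N$. For $n>N$ its $n$th coordinate is a homomorphism $\Psi_n:A\to P$, and
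\[
R\Psi_n=\rho\Theta\Phi\ka=\Phi\ka .
\]
This says that $\Psi_n$ is a homotopy which starts at $\phi\ka$ and lifts $(\psi_t\ka)$. Finally, the norm of the class of $(G_n)$ in $E/K_\infty$ is at least $\limsup\|G_n\|$. So for every $a\in A$ we have
\begin{align*}
\limsup_n\|\Psi_n(a)-\phi\ka(a)\|
&\le\big\|\Theta\big(\Phi\ka(a)-R(\phi\ka(a))\big)\big\|\\
&\le\sup_u\|\psi_u\ka(a)-\psi_0\ka(a)\| .
\end{align*}
Thus $\Psi_n$ satisfies \eqref{control-eq} on $F$ when $n$ is large.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{criterion-thm}]
Choose finite sets $F_1\subset F_2\subset\ldots$ with dense union in $B$, and put $\eps_j=2^{-j}$. Let $(\eta^j_t)$ be a homotopy as in the statement for the pair $(F_j,\eps_j)$, and write $\ka_j=\eta^j_0$.

Suppose that $\phi:B\to D/J$ is given, where $J=\overline{\bigcup_n J_n}$. Since $\ka_1$ is semiprojective, $\phi\ka_1$ lifts to a homomorphism $f_1:B\to D_1$, where $D_1=D/J_n$ for some $n$. In the projective case we take $D_1=D$. The algebra $D_1$ stays fixed from now on. Let $\pi:D_1\to D/J$ be the quotient map.

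We construct homomorphisms $f_j:B\to D_1$ with $\pi f_j=\phi\ka_j$ by induction. Given $f_j$, apply Lemma \ref{lifting-lem} to the semiprojective homomorphism $\ka_{j+1}$, the homomorphism $f_j$, the homotopy $\psi_t=\phi\eta^j_t$, and the pair $(F_j,\eps_j)$. Let $f_{j+1}$ be the endpoint of the lifted homotopy. Since $\psi_1=\phi$, we have $\pi f_{j+1}=\phi\ka_{j+1}$.

Let $b\in F_j$ and $b'=\ka_{j+1}(b)$, so that $\|b'-b\|\le\eps_{j+1}$. By \eqref{control-eq},
\[
\|f_{j+1}(b)-f_j(b')\|\le\sup_u\|\eta^j_u(b')-\eta^j_0(b')\|+\eps_j\le 3\eps_j+2\eps_{j+1}.
\]
Hence $\|f_{j+1}(b)-f_j(b)\|\le3\eps_j+3\eps_{j+1}$. The maps $f_j$ are contractive, so they converge pointwise to a homomorphism $f:B\to D_1$. Since $\ka_j\to\id$ pointwise, we get $\pi f=\phi$.
\end{proof}

\section{Projective thickenings}\label{proj-sec}

\subsection{Preimages of deformation retracts}

\begin{defi}
A subalgebra $C\subset A'$ is a \emph{strong deformation retract} if there is a homotopy $(\theta_t)$ of endomorphisms of $A'$ such that $\theta_0=\id$, $\theta_1(A')\subset C$, and every $\theta_t$ is the identity on $C$.
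\end{defi}

\begin{thm}\label{preimage-thm}
Let $A$ be projective (resp., semiprojective), let $\pi:A\to A'$ be a surjective homomorphism, and let $C\subset A'$ be a strong deformation retract. Then $B=\pi^{-1}(C)$ is projective (resp., semiprojective).
\end{thm}

\begin{proof}
Fix a finite set $F\subset B$ and $\eps>0$. Apply Lemma \ref{lifting-lem} with $\ka=\phi=\id_A$ and $\psi_t=\theta_t\pi$. We obtain a homotopy $(\phi_t)$ of endomorphisms of $A$ with $\phi_0=\id$ and $\pi\phi_t=\theta_t\pi$. The last equation gives $\phi_t(B)\subset B$ for all $t$, and also $\phi_1(A)\subset B$.

For $b\in B$ the path $\psi_t(b)$ is constant, so \eqref{control-eq} becomes $\|\phi_t(b)-b\|\le\eps$ for $b\in F$. Put $\eta_t=\phi_{1-t}|_B$. Then $\eta_1=\id$, and $\eta_0$ is the composition of the inclusion $B\subset A$ with $\phi_1:A\to B$. Thus $\eta_0$ is projective (resp., semiprojective), and Theorem \ref{criterion-thm} applies.
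\end{proof}

\begin{rem}
The closest earlier statement is that an ideal in a semiprojective algebra is semiprojective if the quotient is projective in the nonunital sense. It is due to Enders \cite[Cor.\ 3.1.3]{En} and extends a result of Loring and Pedersen \cite[Thm.\ 5.3]{LP}. For us it is essential that neither $A'$ nor $C$ is required to have any lifting property.
\end{rem}

\subsection{Cancelling the Hilbert cube}

\begin{prop}\label{cancel-prop}
Let $A$ be projective (resp., semiprojective), and suppose that $\Ch(A)$ is homeomorphic to $Y\times Q$. Then there is a projective (resp., semiprojective) algebra $B$ with $I_A\subset B\subset A$ and $\Ch(B)\cong Y$.
\end{prop}

\begin{proof}
Identify $A/I_A$ with $C(Y\times Q)$. The subalgebra $C(Y)$ of functions that depend only on the first coordinate is a strong deformation retract, by the homotopy
\[
(\theta_tf)(y,q)=f(y,(1-t)q).
\]
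By Theorem \ref{preimage-thm}, its preimage $B\subset A$ is projective (resp., semiprojective).

Since $B/I_A=C(Y)$, it remains to check that every character $\chi$ of $B$ vanishes on $I_A$. Suppose that $\chi(i)\ne0$ for some $i\in I_A$. As $I_A$ is an ideal of $A$, the formula $a\mapsto\chi(ai)/\chi(i)$ defines a character of $A$ which agrees with $\chi$ on $I_A$. This is impossible, because all characters of $A$ vanish on $I_A$.
\end{proof}

We use the following facts from infinite-dimensional topology. A \emph{$Q$-manifold} is a separable metrizable space that is locally homeomorphic to open subsets of $Q$. Part (i) is due to Edwards, parts (ii) and (iii) to Chapman, and part (iv) to West. Proofs of all four are in \cite{Ch}.

\begin{thm}\label{Q-thm}
{\rm(i)} If $X$ is a compact ANR, then $X\times Q$ is a $Q$-manifold.

\noindent
{\rm(ii)} Every compact contractible $Q$-manifold is homeomorphic to $Q$.

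\noindent
{\rm(iii)} Every compact $Q$-manifold is homeomorphic to $|\Si|\times Q$ for some finite simplicial complex $\Si$.

\noindent
{\rm(iv)} If finite simplicial complexes $\Si$ and $\Si'$ are simple homotopy equivalent, then $|\Si|\times Q\cong|\Si'|\times Q$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{AR-thm}]
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Lemma \ref{necessity-lem}. Let $X$ be a compact AR. Then $X$ is contractible, so $X\times Q\cong Q=\Ch(\FF)$ by Theorem \ref{Q-thm}(i),(ii). Now (3) follows from Proposition \ref{cancel-prop} applied to $A=\FF$.
\end{proof}

Projectivity is often formulated for nonunital algebras and all $*$-homomorphisms. In that setting the result takes the following form.

\begin{cor}
A second countable locally compact Hausdorff space $U$ is the space of nonzero characters of a separable $C^*$-algebra that is projective in the nonunital category if and only if the one-point compactification $U^+$ is an AR.
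\end{cor}

\begin{proof}
An algebra $A_0$ is projective in the nonunital category if and only if the algebra $A_0^+$ obtained by adjoining a unit is projective in our sense (see \cite[Prop.\ 2.5]{B1}). The space $\Ch(A_0^+)$ is the one-point compactification of the space of nonzero characters of $A_0$. This gives necessity. Conversely, let $A$ be a projective thickening of $U^+$, and let $A_0$ be the kernel of the character at infinity. Then $A_0^+=A$.
\end{proof}

The same argument shows that the existence of a semiprojective thickening is not a question about the local structure of an ANR.

\begin{cor}\label{simple-cor}
Let $A$ be semiprojective and let $X$ be a compact ANR. Then $X$ has a semiprojective thickening in each of the following cases:

\noindent
{\rm(i)} $X\times Q\cong\Ch(A)\times Q$;

\noindent
{\rm(ii)} $X$ is connected and homotopy equivalent to $\Ch(A)$, and the Whitehead group of $\pi_1(X)$ is trivial.
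\end{cor}

\begin{proof}
In case (i) apply Proposition \ref{cancel-prop} to $A*\FF$. In case (ii), Lemma \ref{necessity-lem} and Theorem \ref{Q-thm}(i),(iii) give finite complexes with $X\times Q\cong|\Si|\times Q$ and $\Ch(A)\times Q\cong|\Si'|\times Q$. They are homotopy equivalent, and every homotopy equivalence between them is simple. By Theorem \ref{Q-thm}(iv) we are in case (i).
\end{proof}

\begin{exs}
{\bf A.} Theorem \ref{AR-thm} applies to every contractible finite complex, collapsible or not. It also applies to the three-dimensional AR of Bing and Borsuk \cite{BB}, which contains no disc.

\noindent
{\bf B.} The relations defining an isometric column or a unitary matrix give semiprojective algebras, by polar decomposition. So every finite product of odd-dimensional spheres and unitary groups has a semiprojective thickening. The fundamental group of such a product is free abelian, and hence has trivial Whitehead group. By Corollary \ref{simple-cor}(ii), every compact ANR homotopy equivalent to such a product has a semiprojective thickening.
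\end{exs}

\section{Semiprojective thickenings}\label{semiproj-sec}

\subsection{A triangular factorization}
An element which is almost an isometry is usually corrected by polar decomposition. This would destroy the relation \eqref{orth-rel}. We use instead a version of the Cholesky factorization, in which the correcting factor is triangular with respect to a positive contraction.

\begin{lem}\label{triangular-lem}
Let $e,p,q$ be self-adjoint elements of a $C^*$-algebra $D$ such that
\[
0\le e\le1,\qquad \|p-1\|\le\delta,\qquad\|q-1\|\le\delta,\qquad\text{where }\delta\le\tfrac1{20}.
\]
Then there is an element $z=z(e,p,q)\in D$ with the following properties:

\noindent
{\rm(i)} $z^*pz=q$ and $\|z-1\|\le4\delta$;

\noindent
{\rm(ii)} if $a,f\in D$ satisfy $ea=a$ and $fe=e$, then $fza=za$;

\noindent
{\rm(iii)} $z$ is the limit of a fixed sequence of polynomials in $e,p,q$, and the convergence is uniform over all triples as above. In particular, $z$ depends continuously on $(e,p,q)$ and is compatible with homomorphisms.
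\end{lem}

\begin{proof}
For self-adjoint $x\in D$ set
\[
T(x)=\tfrac12(x+ex-xe).
\]
Then $T(x)+T(x)^*=x$. Since $\|e-\frac12\|\le\frac12$, we have $\|ex-xe\|\le\|x\|$, and so $\|T(x)\|\le\|x\|$. We look for $z$ in the form $1+T(x)$. The equation $z^*pz=q$ is then equivalent to $x=\Lambda(x)$, where
\[
\Lambda(x)=q-p-T(x)^*(p-1)-(p-1)T(x)-T(x)^*p\,T(x).
\]
The map $\Lambda$ preserves self-adjointness. For $\|x\|,\|y\|\le4\delta$ we have
\[
\|\Lambda(x)\|\le2\delta+8\delta^2+16\delta^2(1+\delta)\le4\delta,
\]
\[
\|\Lambda(x)-\Lambda(y)\|\le\big(2\delta+8\delta(1+\delta)\big)\|x-y\|\le\tfrac23\|x-y\| .
\]
Hence the sequence $x_0=0$, $x_{n+1}=\Lambda(x_n)$ converges to a solution $x$ with $\|x\|\le4\delta$, and $\|x_n-x\|\le(2/3)^n$. Each $x_n$ is a polynomial in $e,p,q$. This proves (i) and (iii).

In the situation of (ii) we have $(1-f)e=0$, and hence $(1-f)a=(1-f)ea=0$. Furthermore,
\[
2(1-f)T(x)a=(1-f)xa+(1-f)exa-(1-f)xea=0,
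\]
because the middle term vanishes and the other two cancel. Thus $(1-f)za=0$.
\end{proof}

\subsection{Twisted flag algebras}
We keep the notation of Definition \ref{flag-defi}. We regard $w_\ga=(w_{\ga,1},\ldots,w_{\ga,k})$ as a column, with the norm $\|w\|=\|w^*w\|^{1/2}$. Elements of the algebra act on columns entrywise, from either side. The relations on $w_\ga$ then read $w_\ga^*w_\ga=1$ and $h_sw_\ga h_t=0$.

Let $N=|V|$ and $\la_0=1/(300N)$. For $0<\la\le\la_0$ put $\mu=3N\la$, so that $\mu\le1/100$. Define continuous functions on $[0,1]$ as follows:
\begin{itemize}
\item $f_\la$ is $0$ on $[0,\la]$, is $1$ on $[2\la,1]$, and is linear in between;
\item $e_\la$ is $0$ on $[0,2\la]$, is $1$ on $[3\la,1]$, and is linear in between;
\item $a_\la(u)=\max(u-3\la,0)$.
\end{itemize}
They satisfy
\begin{equation}\label{cutoff-eq}
e_\la a_\la=a_\la,\qquad f_\la e_\la=e_\la,\qquad f_\la a_\la=a_\la .
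\end{equation}

\begin{defi}
A family $(h_s,w_\ga)$ in a $C^*$-algebra $D$ is \emph{$\la$-admissible} if it satisfies \eqref{free-rel} and
\[
\|f_\la(h_s)\,w_\ga\,f_\la(h_t)\|\le\mu\qquad\text{for all }\ga=(s,t)\in M.
\]
\end{defi}

\noindent
{\bf Construction.} Let $(h_s,w_\ga)$ be $\la$-admissible. Write $a_s=a_\la(h_s)$, $e_s=e_\la(h_s)$, $f_s=f_\la(h_s)$, and put $c=\sum_s a_s$. Since $h_s-3\la\le a_s\le h_s$, we have
\[
1-\mu\le c\le1,\qquad\|c^{-1}-1\|\le2\mu .
\]
For $\ga=(s,t)$ consider the column
\[
v_\ga=w_\ga-f_sw_\ga f_t .
\]
We have $\|v_\ga-w_\ga\|\le\mu$, and therefore
\[
\|v_\ga^*c\,v_\ga-1\|\le\|v_\ga^*v_\ga-1\|+\mu\|v_\ga\|^2\le 2\mu+\mu^2+\mu(1+\mu)^2\le5\mu .
\]
So Lemma \ref{triangular-lem} applies with $\delta=5\mu$ and gives an element
\[
z_\ga=z(e_t,\ v_\ga^*c\,v_\ga,\ c^{-1}),\qquad\|z_\ga-1\|\le20\mu .
\]
We define a new family by
\begin{equation}\label{correction-eq}
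h'_s=c^{-1/2}a_s\,c^{-1/2},\qquad w'_\ga=c^{1/2}\,v_\ga z_\ga\,c^{1/2}.
\end{equation}
Homomorphisms take $\la$-admissible families to $\la$-admissible families. By Lemma \ref{triangular-lem}(iii), they are compatible with \eqref{correction-eq}.

\begin{lem}\label{correction-lem}
The family $(h'_s,w'_\ga)$ satisfies both \eqref{free-rel} and \eqref{orth-rel}.
\end{lem}

\begin{proof}
The elements $h'_s$ are positive and their sum is $1$. By Lemma \ref{triangular-lem}(i),
\[
(w'_\ga)^*w'_\ga=c^{1/2}z_\ga^*\,(v_\ga^*c\,v_\ga)\,z_\ga c^{1/2}=c^{1/2}c^{-1}c^{1/2}=1 .
\]
Let $\ga=(s,t)$. By \eqref{cutoff-eq} and Lemma \ref{triangular-lem}(ii) we have $f_tz_\ga a_t=z_\ga a_t$. We also have $a_sf_s=a_s$. Hence
\[
a_sv_\ga z_\ga a_t=a_sw_\ga z_\ga a_t-(a_sf_s)\,w_\ga\,(f_tz_\ga a_t)=0,
\]
and so $h'_sw'_\ga h'_t=c^{-1/2}\,a_sv_\ga z_\ga a_t\,c^{-1/2}=0$.
\end{proof}

Since $f_\la(0)=0$, the function $f_\la$ is a uniform limit of polynomials without constant term. So the generators of $A_{\Si,k}$ satisfy $f_sw_\ga f_t=0$, and they form a $\la$-admissible family for every $\la\in(0,\la_0]$. By Lemma \ref{correction-lem} there is an endomorphism
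\[
\ka_\la:A_{\Si,k}\to A_{\Si,k},\qquad h_s\mapsto h'_s,\quad w_\ga\mapsto w'_\ga .
\]
We also set $\ka_0=\id$.

\begin{prop}\label{kappa-prop}
{\rm(i)} The family $(\ka_\la)_{0\le\la\le\la_0}$ is point-norm continuous.

\noindent
{\rm(ii)} For $\la>0$ the homomorphism $\ka_\la$ is semiprojective.
\end{prop}

\begin{proof}
(i) It suffices to check continuity on the generators. For them $v_\ga=w_\ga$. The functions $a_\la$ and $e_\la$ depend continuously on $\la>0$ in the supremum norm. Hence the same holds for $a_s$, $e_s$ and $c$, and by Lemma \ref{triangular-lem}(iii) for $z_\ga$. This gives continuity on $(0,\la_0]$. As $\la\to0$ we have $a_s\to h_s$, $c\to1$ and $\|z_\ga-1\|\le20\mu\to0$. Thus $h'_s\to h_s$ and $w'_\ga\to w_\ga$.

\noindent
(ii) Let $\phi:A_{\Si,k}\to D/J$ be given, where $J=\overline{\bigcup_nJ_n}$. Recall that the norm of the image of an element of $D$ in $D/J_n$ tends to the norm of its image in $D/J$. Lift $\phi(h_s)$ to positive elements $H_s\in D$, and lift $\phi(w_\ga)$ to columns $W_\ga$. For large $n$ the elements $H=\sum_sH_s$ and $W_\ga^*W_\ga$ become invertible in $D/J_n$. In this algebra the family
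\[
\tilde h_s=H^{-1/2}H_sH^{-1/2},\qquad \tilde w_\ga=W_\ga(W_\ga^*W_\ga)^{-1/2}
\]
satisfies \eqref{free-rel} and still lifts $(\phi(h_s),\phi(w_\ga))$. The columns $f_\la(\tilde h_s)\tilde w_\ga f_\la(\tilde h_t)$, where $\ga=(s,t)$, vanish in $D/J$. So after increasing $n$ the family $(\tilde h_s,\tilde w_\ga)$ is $\la$-admissible.

By Lemma \ref{correction-lem}, the corrected family $(\tilde h'_s,\tilde w'_\ga)$ defines a homomorphism $A_{\Si,k}\to D/J_n$. The construction \eqref{correction-eq} is compatible with the quotient map $D/J_n\to D/J$ and with $\phi$. Hence this homomorphism lifts $\phi\ka_\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag-thm}]
Let a finite set $F\subset A_{\Si,k}$ and $\eps>0$ be given. By Proposition \ref{kappa-prop}, for small $\la>0$ the homotopy $\eta_t=\ka_{(1-t)\la}$ satisfies the assumptions of Theorem \ref{criterion-thm}. Hence $A_{\Si,k}$ is semiprojective.

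A character of $A_{\Si,k}$ is a solution of \eqref{free-rel} and \eqref{orth-rel} in $\C$. The relations \eqref{free-rel} say that $(h_s)$ is a point of the simplex on $V$ and that each $w_\ga$ lies on the unit sphere $S^{2k-1}\subset\C^k$. Since $w_\ga\ne0$, the relations \eqref{orth-rel} say that $h_sh_t=0$ whenever $s$ and $t$ are distinct and not adjacent. As $\Si$ is a flag complex, this means that $(h_s)\in|\Si|$.
\end{proof}

\subsection{Absolute neighborhood retracts}

\begin{proof}[Proof of Theorem \ref{ANR-thm}]
The implication (2)$\Rightarrow$(3) is clear. The implication (3)$\Rightarrow$(1) follows from Lemma \ref{necessity-lem}, since a retract of an ANR is an ANR.

Let $X$ be a nonempty compact ANR. By Theorem \ref{Q-thm}(i),(iii) there is a finite simplicial complex $\Si$ with $X\times Q\cong|\Si|\times Q$. After barycentric subdivision we can assume that $\Si$ is a flag complex. By Theorem \ref{flag-thm}, the algebra $A_{\Si,k}*\FF$ is semiprojective, and its character space is
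\[
|\Si|\times(S^{2k-1})^m\times Q\ \cong\ \big(X\times(S^{2k-1})^m\big)\times Q .
\]
Now Proposition \ref{cancel-prop} gives (2).
\end{proof}

\begin{cor}\label{pi-cor}
{\rm(i)} For every nonempty compact ANR $X$ and every $n$ there are a semiprojective algebra $A$ and an embedding of $X$ as a retract of $\Ch(A)$ which induces isomorphisms on $\pi_i$ for $i\le n$, at all base points. If $X$ is a finite polyhedron, then $A$ can be taken to be a twisted flag algebra.

\noindent
{\rm(ii)} A group is the fundamental group of the character space of a semiprojective $C^*$-algebra if and only if it is finitely presented.
\end{cor}

\begin{proof}
For (i) take $2k-2\ge n$ in Theorem \ref{ANR-thm}(2), or in Theorem \ref{flag-thm} if $X$ is a polyhedron. Every finitely presented group is the fundamental group of a finite polyhedron, so (i) gives one direction of (ii). The other direction follows from Lemma \ref{necessity-lem}, because a compact ANR is homotopy equivalent to a finite complex by Theorem \ref{Q-thm}(i),(iii).
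\end{proof}

\begin{rem}
The number $m$ produced by the proof depends on $X$ but not on $k$. By Theorem \ref{Q-thm}(i),(iii) and Corollary \ref{simple-cor}(i), in order to achieve $m=0$ for all compact ANRs it would be enough to achieve it for finite polyhedra. We leave this case open.
\end{rem}

\end{document}
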